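\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\qed}{\hspace*{\fill}$Q.E.D.$}

\begin{document}
\title{The Construction Problem for Hodge Numbers\\ of Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold of dimension $n$ satisfy
$h^{0,0}=1$ and $h^{i,j}=h^{j,i}=h^{n-i,n-j}$. By the hard Lefschetz theorem, the
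{\em primitive} numbers
$$ l^{i,j} := h^{i,j}-h^{i-1,j-1}, \qquad i+j\leq n, $$
are moreover non negative. The construction problem, as formulated by Simpson
(\cite{simpson}), asks which collections of numbers with these properties actually occur.

Already for $n=2$ this includes the geography of irregular surfaces of general type,
and no complete answer is known. There are also further restrictions: the
Bogomolov--Miyaoka--Yau inequality implies that every K\"ahler surface has
$h^{1,1}>h^{2,0}$ (cf. \cite{schreieder}).

Kotschick and Schreieder (\cite{k-s}) proved that the symmetries account for all
universal linear relations, and Paulsen and Schreieder (\cite{p-s}) proved the same for
polynomial relations. Inequalities are harder. Schreieder (\cite{schreieder}) showed
that a universal inequality follows from the conditions $l^{i,j}\geq 0$ if it involves
only numbers with $i+j<n$, or only numbers with $i\neq j$.

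The same Hodge theory exists in odd real dimension. A compact Sasakian manifold $M$ of
dimension $2n+1$ carries a transversely K\"ahler foliation, and its {\em basic Hodge
numbers} $h^{i,j}(M)$ have all the properties listed in the first paragraph
(\cite{elkacimi}, \cite{b-g}). They depend only on the CR structure, but they are not
determined by the differentiable manifold (Goertsches, Nozawa and T\"oben,
\cite{g-n-t}). Kotschick and Placini (\cite{k-p}) showed that the number of different
Hodge diamonds on a connected sum of copies of $S^2\times S^3$ can be arbitrarily large.

So one has the construction problem in this setting too: which diamonds belong to
Sasakian manifolds, and which inequalities do they satisfy?

In this paper we determine all the linear inequalities in every dimension, and we solve
the whole problem in dimension five. As far as we know, the list of diamonds was not
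known even for simply connected $5$-manifolds. Our two theorems hold equally for
projective varieties with quotient singularities. They do not settle the corresponding
questions for smooth varieties.

\begin{theo}\label{main1}
Let $a\geq b\geq 0$ and $1\leq a+b\leq n$. There are compact Sasakian manifolds $M_g$,
$g\geq 1$, of dimension $2n+1$, and integers $\lambda_i$ independent of $g$, such that:\\
1) $l^{a,b}(M_g)=g$ if $a>b$, and $l^{a,a}(M_g)=2g+\lambda_a$ if $a=b$;\\
2) for $(i,j)\neq (a,b),(b,a)$, the number $l^{i,j}(M_g)$ is $0$ if $i\neq j$, and is
$\lambda_i$ if $i=j$;\\
3) $M_g$ is simply connected if $a+b\geq 2$.

Hence every linear inequality which holds for the basic Hodge numbers of all compact
Sasakian manifolds of dimension $2n+1$ follows from $h^{0,0}=1$, the symmetries and the
conditions $l^{i,j}\geq 0$.
\end{theo}

Not every diamond occurs, however. In dimension five the possible ones form the
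following non convex set.

\begin{theo}\label{main2}
Let $q,p_g,h$ be non negative integers. There is a compact Sasakian $5$-manifold with
$h^{1,0}=q$, $h^{2,0}=p_g$ and $h^{1,1}=h$ if and only if one of the following holds:
\begin{itemize}
\item[a)] $q=0$ and $h\geq 1$;
\item[b)] $q\geq 1$, $p_g=0$ and $h\geq 2$;
\item[c)] $q\geq 2$, $p_g=q-1$ and $h\geq 2q$;
\item[d)] $q\geq 1$, $p_g\geq q$ and $h\geq \max(2,\,4q-2p_g-1)$.
\end{itemize}
In case a) the manifold can be taken to be the connected sum of $2p_g+h-1$ copies of
$S^2\times S^3$.
\end{theo}

Here the empty connected sum is $S^5$. When $q=0$ the Gysin sequence gives
$b_2(M)=2p_g+h-1$, and we obtain an exact count.

\begin{cor}
The Sasakian structures on the connected sum of $k$ copies of $S^2\times S^3$ have
exactly $\lfloor k/2\rfloor+1$ different Hodge diamonds, one for each $p_g$ with
$0\leq 2p_g\leq k$.
\end{cor}

Theorem \ref{main1} comes from symmetry. If an abelian group acts suitably on a product
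of curves, the K\"unneth tensor products have very few invariants, and we can prescribe
their Hodge type. Such quotients were used by Cynk and Hulek (\cite{c-h}) and, with the
same curves as ours, by Schreieder (\cite{schreieder}). These authors resolve the
singularities, which adds more and more classes of type $(i,i)$ as the group grows. To
get a Sasakian manifold we only need to make the singularities cyclic in a compatible
way. We show that the cost of doing so is independent of the group.

Section $2$ translates the problem into algebraic geometry, and theorem \ref{main1} is
proved in sections $3$ and $4$. In section $5$ we turn to obstructions and show that the
conditions of theorem \ref{main2} are necessary. In section $6$ a series of elliptic
surfaces shows that they are sufficient.

All manifolds are connected, and all varieties are defined over $\CC$.

\section{Sasakian manifolds tolerate cyclic isotropy}

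By an {\em orbifold} we mean a normal projective variety $X$ whose germ at each point
$x$ has the form $\CC^n/\Gamma_x$, where $\Gamma_x$ is a finite linear group without
reflections. Its cohomology has a pure Hodge structure, computed by forms which are
smooth in the charts (cf. \cite{steenbrink}). We write $X_{reg}$ for its smooth locus.

A Weil divisor $D$ on $X$ pulls back to a Cartier divisor in the chart at $x$. The group
$\Gamma_x$ acts by a character on the fibre of the corresponding line bundle at the
origin.

\begin{definition}
The divisor $D$ is {\em faithful} if this character is injective for every $x\in X$.
\end{definition}

Adding a Cartier divisor does not change the characters. So an orbifold with a faithful
divisor has an ample faithful divisor. The existence of a faithful divisor is also
preserved if we blow up a smooth point, or take the product with a projective space.

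The following dictionary is standard (cf. \cite{b-g}, chapter 7, and \cite{kollar}).

\begin{prop}\label{dictionary}
1) The basic Hodge numbers of a compact Sasakian manifold of dimension $2n+1$ are the
Hodge numbers of an orbifold of dimension $n$.\\
2) An ample faithful divisor $D$ on an orbifold $X$ determines a compact Sasakian
manifold $M=M(X,D)$ with $h^{i,j}(M)=h^{i,j}(X)$. Over $X_{reg}$ it is the circle bundle
of $\hol(-D)$.\\
3) If moreover $X_{reg}$ is simply connected, then the universal cover of $M$ is a
compact Sasakian manifold with the same basic Hodge numbers.
\end{prop}

{\em Proof.} 1) Every Sasakian structure on a compact manifold can be approximated by
quasi-regular ones with the same CR structure (\cite{b-g}, section 7.1). These have the
same basic Hodge numbers by \cite{g-n-t}. The leaf space of a quasi-regular structure is
an orbifold $X$, and the basic cohomology is the cohomology of $X$.

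2) The cone $\mathrm{Spec}\bigoplus_{m\geq 0}H^0(X,\hol_X(mD))$ with its vertex removed
is locally $(\CC^n\times\CC^*)/\Gamma_x$. It is smooth, because $\Gamma_x$ acts freely
on the second factor. Embed the cone in an affine space by homogeneous generators, and
let $M$ be its intersection with the unit sphere. The weighted Sasakian structure of the
sphere restricts to a Sasakian structure on $M$ with leaf space $X$.

3) The part of $M$ lying over the singular locus of $X$ has real codimension at least
four. So $\pi_1(M)$ is generated by a general circle fibre. It is finite, because
$b_1(M)=b_1(X)=0$. In the universal cover $\tilde M$ the preimage of a general fibre is
connected. The leaf space of $\tilde M$ is therefore finite and birational over the
normal variety $X$, and so it equals $X$.
\qed

\bigskip

Let now $X=Z/G$, with $Z$ smooth and $G$ finite abelian, so that
$H^*(X,\CC)=H^*(Z,\CC)^G$. A large group removes much of the cohomology of $Z$. Its
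stabilizers, however, need not be cyclic, and then there may be no faithful divisor.
In the next section we correct the stabilizers of certain quotients while keeping
control of their cohomology.

\section{Quotients of a product of curves}

Fix $g\geq 1$ and put $r:=2g+1$. Let $\ell\subset\PP^2$ be the line $x_0+x_1+x_2=0$,
and let $U\subset\ell$ be the complement of the three points where a coordinate
vanishes. At these points the function $f:=x_1x_2/x_0^2$ has orders $-2,1,1$, which are
units modulo $r$. Let $C\ra\ell$ be the smooth cyclic cover defined by $y^r=f$. It is
totally ramified over the three points, and $\zeta\in\mu_r$ acts by $y\mapsto\zeta y$.

In an affine coordinate we have $y^r=x(1-x)$, that is, $z^2=1-4y^r$ with $z=2x-1$.
Thus $C$ has genus $g$, and the forms $y^{j-1}dy/z$, $1\leq j\leq g$, are a basis of
$H^{1,0}(C)$. Denote by $H^1(C)^j$ the eigenspace for the character
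$\zeta\mapsto\zeta^j$. We conclude that:
\begin{itemize}
\item $H^1(C)^0=0$;
\item for $1\leq j\leq g$, the space $H^1(C)^j$ is a line of type $(1,0)$, and
$H^1(C)^{-j}$ is a line of type $(0,1)$.
\end{itemize}

Fix now $a\geq b\geq 0$ with $k:=a+b\geq 2$. Put $\epsilon_m=1$ for $1\leq m\leq a$ and
$\epsilon_m=-1$ for $a<m\leq k$, and define
$$ G:=\Big\{(\zeta_m)\in\mu_r^k \ :\ \prod_m\zeta_m^{\epsilon_m}=1\Big\},\qquad
Y:=C^k/G,\qquad P:=\ell^k .$$
Then $Y\ra P$ is a cyclic cover of degree $r$. Over $U^k$ it is the connected \'etale
cover
$$ Y^\circ:\quad y^r=F,\qquad F:=\prod_m f_m^{\epsilon_m},$$
where $f_m$ is the function $f$ on the $m$-th factor. Over $P\setminus U^k$ it is
bijective.

We compute the cohomology character by character, as in \cite{b-c} and
\cite{schreieder}.

\begin{prop}\label{invariants}
We have $H^*(Y)=H^*(P)\oplus V$, where $V$ is the sum of $g$ lines of type $(a,b)$ and
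$g$ lines of type $(b,a)$.
\end{prop}

{\em Proof.} The characters of $\mu_r^k$ which are trivial on $G$ are
$(j\epsilon_1,\dots,j\epsilon_k)$, for $j\in\ZZ/r$. The eigenspace in $H^*(C^k)$ for
$j=0$ is $H^*(P)$. Since $\mu_r$ acts trivially on $H^0(C)$ and $H^2(C)$, the eigenspace
for $j\neq 0$ is the line
$$ H^1(C)^{j\epsilon_1}\otimes\dots\otimes H^1(C)^{j\epsilon_k}.$$
It has type $(a,b)$ if $1\leq j\leq g$, and type $(b,a)$ if $-g\leq j\leq -1$.
\qed

\bigskip

The whole group $G\cong\mu_r^{k-1}$ has fixed points on $C^k$. So for $k\geq 3$ there is
no faithful divisor on $Y$, and we pass to another model.

\begin{theo}\label{model}
There is an orbifold $X$, birational to $Y$, such that:\\
1) $h^{i,j}(X)=h^{i,j}(V)$ for $i\neq j$, and $h^{i,i}(X)-h^{i,i}(V)$ depends only on
$i$ and $k$;\\
2) $X$ has a faithful divisor;\\
3) $X_{reg}$ is simply connected.
\end{theo}

{\em Proof.} We use toric geometry, for which we refer to \cite{c-l-s}. Let
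$$N_0:=\big(\ZZ^3/\ZZ(1,1,1)\big)^k,$$
with standard generators $e_\alpha$, where $\alpha=(m,j)$, $1\leq m\leq k$,
$0\leq j\leq 2$. Call a set $\sigma$ of such indices {\em admissible} if it is non empty
and contains at most one index for each $m$.

The cones spanned by $\{e_\alpha:\alpha\in\sigma\}$, for $\sigma$ admissible, form
together with the origin a fan $\Sigma$. Its toric variety $T_0$ is the $k$-th power of
$\PP^2$ minus the three coordinate points. It contains $P$. The orbit $O_\sigma$ meets
$P$ transversally, in a stratum $P_\sigma\cong U^{k-|\sigma|}$.

The monomial $F$ defines a linear form $\nu:N_0\ra\ZZ$, and each $\nu(e_\alpha)$ is a
unit modulo $r$. Put
$$ N:=\{v\in N_0:\nu(v)\equiv 0 \bmod r\}.$$
The torus of $N$ is the cover $y^r=F$ of the torus of $N_0$.

We shall subdivide $\Sigma$ by means of the following choice of vectors.

\begin{lemma}\label{primes}
1) There are pairwise distinct primes $w_{\sigma,\alpha}$ not dividing $r$, indexed by
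the admissible $\sigma$ with $|\sigma|\geq 2$ and by $\alpha\in\sigma$, such that
$$ v_\sigma:=\sum_{\alpha\in\sigma}w_{\sigma,\alpha}\,e_\alpha\ \in N .$$
2) For $|\sigma|\geq 2$ let $d_\sigma$ be the product of all the $w_{\tau,\alpha}$ with
$\tau\neq\sigma$. For $\sigma=\{\alpha\}$ put $v_\sigma:=re_\alpha$ and $d_\sigma:=0$.
Given a chain $\sigma_1\subsetneq\dots\subsetneq\sigma_s$ of admissible sets, let
$$\Gamma:=\Big\{(c_i)\in(\QQ/\ZZ)^s\ :\ \sum_i c_iv_{\sigma_i}\in N\Big\}.$$
Then the homomorphism $\Gamma\ra\QQ/\ZZ$, $(c_i)\mapsto\sum_i c_id_{\sigma_i}$, is
injective.
\end{lemma}

We first finish the proof of the theorem, and prove the lemma afterwards.

Each $v_\sigma$ is primitive in $N$. Make star subdivisions of $\Sigma$ at the vectors
$v_\sigma$, in order of decreasing $|\sigma|$. The cones of the resulting simplicial fan
$\Sigma'$ are spanned by the vectors $v_{\sigma_1},\dots,v_{\sigma_s}$ of the chains. Let
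$T$ be the toric variety of $\Sigma'$ with lattice $N$. The natural morphism
$\phi:T\ra T_0$ is projective, so
$$ X:=\phi^{-1}(P)$$
is projective. Its part over $U^k$ is $Y^\circ$.

\medskip

{\bf Local structure.} Let $\sigma$ be admissible, let $\ZZ^\sigma\subset N_0$ be the
direct summand spanned by the $e_\alpha$ with $\alpha\in\sigma$, and put
$N_\sigma:=N\cap\ZZ^\sigma$. Since $\nu$ maps $\ZZ^\sigma$ onto $\ZZ/r$, we can choose a
complement $N'$ of $\ZZ^\sigma$ which is contained in $N$. Then $N=N_\sigma\oplus N'$.
Over the affine chart of $\sigma$, the map $\phi$ is therefore a product
$$\phi_\sigma\times\mathrm{id}:\ T_\sigma\times O_\sigma\longrightarrow
\CC^\sigma\times O_\sigma,$$
where $T_\sigma$ is the toric variety of the subdivided cone, with lattice $N_\sigma$.

By transversality, the projection of $P$ to $\CC^\sigma$ is a submersion along
$P_\sigma$. Hence, at the points over $P_\sigma$, the space $X$ is locally analytically
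isomorphic to $T_\sigma\times\CC^{k-|\sigma|}$, compatibly with the toric divisors.
It follows that $X$ is normal with quotient singularities and that $Y^\circ$ is dense
in it. So $X$ is an orbifold birational to $Y$.

\medskip

{\bf Proof of 1).} The part of $X$ over $P_\sigma$ is
$\phi_\sigma^{-1}(0)\times P_\sigma$. The fibre $\phi_\sigma^{-1}(0)$ is a disjoint union
of tori, with one torus of dimension $|\sigma|-s$ for each chain
$\sigma_1\subsetneq\dots\subsetneq\sigma_s=\sigma$. Additivity of the Hodge--Deligne
polynomial $E$, in the variables $u,v$, gives
$$ E(X)-E(Y)=\sum_\sigma (uv-2)^{k-|\sigma|}\,\big(E(\phi_\sigma^{-1}(0))-1\big).$$
This is a polynomial in $uv$ which depends only on $k$. Both $X$ and $Y$ have pure
cohomology, so their polynomials determine their Hodge numbers. Now 1) follows from
proposition \ref{invariants}.

\medskip

{\bf Proof of 2).} Let $D_\sigma\subset X$ be the divisor cut out by the toric divisor
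of $v_\sigma$, and put $D:=\sum d_\sigma D_\sigma$. Along the orbit of a chain, the local
group is the group $\Gamma$ of the lemma. It contains no reflections because the
$v_\sigma$ are primitive. An element $(c_i)$ multiplies by $\exp(2\pi\sqrt{-1}\,c_i)$ the
coordinate $z_i$ defining the pull back of $D_{\sigma_i}$. The pull back of $D$ has
equation $\prod z_i^{d_{\sigma_i}}=0$, so $D$ is faithful by part 2) of the lemma.

\medskip

{\bf Proof of 3).} The group $\Pi:=\pi_1(U^k)$ is generated by loops $\gamma_\alpha$
around the $3k$ boundary divisors. The subgroup $K:=\pi_1(Y^\circ)$ is the kernel of
$$\Pi\longrightarrow\ZZ/r,\qquad\gamma_\alpha\mapsto\nu(e_\alpha),$$
and it surjects onto $\pi_1(X_{reg})$.

A small loop around a general point of $D_\sigma$ is trivial in $X_{reg}$. Up to
conjugation in $\Pi$, this loop is
$$\gamma_\alpha^r\quad\mbox{if }\sigma=\{\alpha\},\qquad
\gamma_\alpha^{w_{\sigma,\alpha}}\gamma_\beta^{w_{\sigma,\beta}}\quad
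\mbox{if }\sigma=\{\alpha,\beta\}.$$
Each of these elements commutes with $\gamma_\alpha$, which generates $\Pi/K$. Its
conjugacy classes in $\Pi$ and in $K$ are therefore equal. So the normal subgroup $R$ of
$\Pi$ generated by these elements lies in $K$ and has trivial image in $\pi_1(X_{reg})$.

In $\Pi/R$ each $\gamma_\alpha$ has order dividing $r$. Since the $w_{\sigma,\alpha}$ are
prime to $r$, two generators belonging to different factors of $U^k$ generate the same
subgroup. As $k\geq 2$, the group $\Pi/R$ is cyclic of order at most $r$. Hence $R=K$,
and $X_{reg}$ is simply connected.
\qed

\bigskip

{\em Proof of lemma \ref{primes}.} 1) Since $r$ is odd and $|\sigma|\geq 2$, there are
units $u_\alpha\in\ZZ/r$, $\alpha\in\sigma$, with sum zero: take pairs $1,-1$, and one
triple $1,1,-2$ if $|\sigma|$ is odd. By Dirichlet's theorem we can choose the primes,
all distinct, so that $w_{\sigma,\alpha}\,\nu(e_\alpha)\equiv u_\alpha \bmod r$.

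2) Extension by zero embeds the group of a chain in the group of any longer chain, and
is compatible with our homomorphism. We may thus assume that $s=k$ and
$\sigma_i=\{\alpha_1,\dots,\alpha_i\}$.

The matrix of the $v_{\sigma_i}$ in the basis $e_{\alpha_1},\dots,e_{\alpha_k}$ is then
triangular. Its diagonal entries are $w_1:=r$ and $w_i:=w_{\sigma_i,\alpha_i}$ for
$i\geq 2$. Since $N_{\sigma_k}$ has index $r$ in $\ZZ^{\sigma_k}$, the order of $\Gamma$
is $w_2\cdots w_k$. It suffices to show that an element of prime order $w_m$, $m\geq 2$,
has non zero image.

Write such an element as $(b_i/w_m)$ with $0\leq b_i<w_m$, and let $i$ be the largest
index with $b_i\neq 0$. The coefficient of $e_{\alpha_i}$ in the corresponding vector of
$N$ is $b_iw_i/w_m$. It is an integer, which forces $i=m$. Thus $b_m\neq 0$.

The prime $w_m$ divides $d_{\sigma_i}$ for $i\neq m$, and does not divide $d_{\sigma_m}$.
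So the image is $b_md_{\sigma_m}/w_m$, which is not zero in $\QQ/\ZZ$.
\qed

\section{Universal linear inequalities}

It remains to compute the primitive numbers of these examples and to draw the
conclusion about inequalities.

\bigskip

{\em Proof of theorem \ref{main1}.} Put $k=a+b$. If $k\geq 2$ let $X$ be the orbifold
of theorem \ref{model}. If $k=1$ let $X=C$ and $V=H^1(C)$. The product
$X\times\PP^{n-k}$ has a faithful divisor, and for $k\geq 2$ its smooth locus is simply
connected. Proposition \ref{dictionary} gives a Sasakian manifold $M_g$ with the same
Hodge numbers, which is simply connected for $k\geq 2$.

Up to terms of type $(i,i)$ independent of $g$, these Hodge numbers are those of
$$ V\oplus V(-1)\oplus\dots\oplus V(-(n-k)).$$
If $i+j\leq n$, the contributions of this sum to $h^{i,j}$ and $h^{i-1,j-1}$ are equal
unless $i+j=k$. For $i+j=k$ their difference is $h^{i,j}(V)$. This proves 1), 2) and 3).

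Using $h^{0,0}=1$ and the symmetries, any linear inequality among the Hodge numbers can
be written as
$$\sum_{a\geq b,\ 1\leq a+b\leq n}t_{a,b}\,l^{a,b}\ \geq\ t,$$
with real constants $t_{a,b}$ and $t$. Suppose that it holds for all compact Sasakian
manifolds of dimension $2n+1$. Applying it to the manifolds $M_g$ belonging to $(a,b)$
and letting $g\ra\infty$, we get $t_{a,b}\geq 0$. Applying it to the standard sphere,
for which the left hand side vanishes, we get $t\leq 0$. So it follows from the
conditions $l^{a,b}\geq 0$.
\qed

\begin{rem}
Regular Sasakian manifolds are circle bundles over smooth projective varieties. In
dimension five they satisfy $h^{1,1}>h^{2,0}$. Thus the theorem is false for regular
structures, and the singular points in theorem \ref{model} cannot be avoided in general.
\end{rem}

\section{Restrictions in dimension five}

We now ask which restrictions survive the passage from smooth surfaces to orbifolds.

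Let $X$ be an orbifold of dimension two, with Hodge numbers $q$, $p_g$, $h$, and put
$\chi:=1-q+p_g$. Let $S\ra X$ be the minimal resolution. Its exceptional curves are
rational and have negative definite intersection form. We have $H^1(X,\CC)=H^1(S,\CC)$,
and $H^2(X,\CC)$ is the orthogonal complement of the exceptional curves in
$H^2(S,\CC)$. So $S$ has the same $q$ and $p_g$ as $X$, and
\begin{equation}\label{count}
h=h^{1,1}(S)-\#\{\mbox{exceptional curves of }S\ra X\}.
\end{equation}

We use freely the classification of surfaces, as in \cite{bhpv}. Fibrations have
connected fibres. Our first observation concerns products of $1$-forms. The first half
of its proof is a classical argument.

\begin{lemma}\label{products}
Suppose that $q\geq 2$ and that $S$ has no fibration onto a curve of genus $q$. Then
$h\geq 2q-1$.
\end{lemma}

{\em Proof.} Assume first that $S$ has no fibration onto any curve of genus at least
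two. Let $\alpha,\beta$ be non zero holomorphic $1$-forms. If they are proportional,
then $\alpha\wedge\bar\beta$ pairs non trivially with a K\"ahler class. If they are not,
then $\alpha\wedge\beta\neq 0$ by the theorem of Castelnuovo and de Franchis, whence
$$\int_S\alpha\wedge\bar\beta\wedge\bar\alpha\wedge\beta\neq 0.$$
In both cases the class of $\alpha\wedge\bar\beta$ is not zero. So the projectivized
kernel of
$$H^{1,0}(X)\otimes H^{0,1}(X)\longrightarrow H^{1,1}(X)$$
misses the Segre variety, which has dimension $2q-2$. The rank of this map is therefore
at least $2q-1$.

Assume now that there is a fibration $\pi:S\ra B$ with general fibre $\Phi$, where $B$
has genus $b$ and $2\leq b<q$. The kernel of $H^1(S)\ra H^1(\Phi)$ is $\pi^*H^1(B)$. Let
$W$ be a complementary Hodge substructure. It embeds in $H^1(\Phi)$ as a Hodge
substructure, so the intersection form of $\Phi$ is non degenerate on $W$. For
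$\beta,\beta'\in H^1(B)$ and $w,w'\in W$ we have
$$\int_S(\pi^*\beta\wedge w)\wedge(\pi^*\beta'\wedge w')
=-\int_B\beta\wedge\beta'\cdot\int_\Phi w\wedge w' .$$
It follows that the product map $H^1(B)\otimes W\ra H^2(X)$ is injective.

The part of type $(1,1)$ of its image has dimension $2b(q-b)$. The image is orthogonal
to $\Phi$, while an ample class of $X$ is not. Hence
$h\geq 2b(q-b)+1\geq 2q-1$.
\qed

\begin{theo}\label{restrictions}
Suppose that $q\geq 1$. Then $h\geq 2$. If moreover $p_g\geq 1$, then $\chi\geq 0$, and
$$ h\geq 2q\quad\mbox{if }\chi=0,\qquad h\geq 2(q-\chi)+1\quad\mbox{if }\chi\geq 1 .$$
\end{theo}

{\em Proof.} For a non zero holomorphic $1$-form $\alpha$, the class of
$\alpha\wedge\bar\alpha$ in $H^{1,1}(X)$ is non zero and has square zero. It is thus
independent of an ample class, and $h\geq 2$.

Let $p_g\geq 1$. Then $S$ has non negative Kodaira dimension $\kappa$, so $\chi\geq 0$.
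For $q=1$ nothing remains to be proved, and we assume $q\geq 2$.

Let $S_0$ be the minimal model of $S$, and let $t$ be the number of blow ups in
$S\ra S_0$. If $S_0$ contains no rational curve, then every exceptional curve of
$S\ra X$ is among the $t$ curves contracted in $S_0$. In this case (\ref{count}) gives
\begin{equation}\label{norational}
h\geq h^{1,1}(S_0).
\end{equation}

{\bf The case $\kappa=0$.} Here $S_0$ is an abelian surface, so $q=2$ and $\chi=0$. We
get $h\geq 4$ from (\ref{norational}).

\medskip

{\bf The case $\kappa=1$.} Here $S_0$ has an elliptic fibration over a curve of genus at
least $q-1\geq 1$. Its Euler number is $12\chi$, so $h^{1,1}(S_0)=10\chi+2q$. Let $m_x$
be the number of components of the fibre of $S_0$ over $x$.

The exceptional curves of $S\ra X$ lie in fibres, since they are rational. They do not
fill a whole fibre, since their intersection form is negative definite. Their number is
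therefore at most $t+\sum(m_x-1)$, and
$$ h\geq 10\chi+2q-\sum_x(m_x-1).$$
By Kodaira's list, either the reduced fibre is a smooth elliptic curve, or its Euler
number is at least $m_x$. The Euler numbers of the fibres add up to $12\chi$. So the sum
is $0$ if $\chi=0$, and is at most $12\chi-1$ if $\chi\geq 1$. This gives both
inequalities.

\medskip

{\bf The case $\kappa=2$.} Here $\chi\geq 1$, and we may assume $\chi\leq q-1$, since
otherwise $2(q-\chi)+1\leq 1$. By lemma \ref{products} we may also assume that $S_0$ is
fibred over a curve of genus $q$, with fibres of genus $\gamma\geq 2$.

Then $\chi\geq(\gamma-1)(q-1)$, and equality holds only if the fibration is a
holomorphic fibre bundle (\cite{beauville}; \cite{bhpv}, III.18). So $\gamma=2$,
$\chi=q-1$, and $S_0$ is a fibre bundle. It has no rational curves, its Euler number is
$4(q-1)$, and $p_g=2q-2$. Now (\ref{norational}) gives $h\geq 4q-2$, which exceeds
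$2(q-\chi)+1=3$.
\qed

\bigskip

Since $2(q-\chi)+1=4q-2p_g-1$, this theorem and proposition \ref{dictionary}, 1) show
that the conditions of theorem \ref{main2} are necessary.

\section{A series of elliptic surfaces}

To attain the bounds we use elliptic surfaces with one very long reducible fibre. For
$q\geq 0$ and $\chi\geq 1$ put
$$ s:=\max(1,\,2\chi-2q+2),\qquad m:=12\chi-s+1 .$$
Observe that $m\geq 9$.

For $q=0$ the surfaces below come from the polynomial identities of Davenport and
Stothers, and were studied by Shioda (\cite{stothers}, \cite{shioda}). For elliptic
surfaces whose $j$-function has only three branch points see also \cite{nori}.
Contractions of curves on K3 surfaces were used in \cite{c-m-s-t} to put Sasakian
structures with $p_g=1$ on the connected sums of $2$ to $21$ copies of $S^2\times S^3$.

\begin{lemma}\label{jfunction}
There are a curve $B$ of genus $q$ and a map $j:B\ra\PP^1$ of degree $12\chi$ such that
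all zeroes of $j$ are triple, all zeroes of $j-1$ are double, and $j$ has one pole of
order $m$ and $s-1$ simple poles.
\end{lemma}

{\em Proof.} Consider a connected trivalent graph on a closed oriented surface of genus
$q$, all of whose faces are discs. It defines two permutations of its half edges: the
rotation $\rho_0$ around the vertices, and the exchange $\rho_1$ of the two halves of
each edge. The cycles of $\rho_\infty:=(\rho_0\rho_1)^{-1}$ correspond to the faces, and
the length of a cycle is the number of sides of the face. Riemann's existence theorem
gives a cover of $\PP^1$ with these monodromies at $0,1,\infty$. It has genus $q$, and
its degree is three times the number of vertices.

Suppose first that $\chi\geq q$. If $q\geq 1$, cut the standard $4q$-gon by diagonals
into $4q-2$ triangles, and take the dual graph on the glued surface. It has $4q-2$
vertices and a single face. If $q=0$, take two loops joined by an edge, with two
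one-sided faces and one further face. In both cases call {\em large} the face which is
not one-sided.

Choose an edge with both sides on the large face. Put a new vertex in its interior, and
join this vertex by an edge, inside the large face, to a small new loop. This operation
adds two vertices and a one-sided face. Repeat it until there are $4\chi$ vertices. By
Euler's formula there are then $2\chi-2q+2=s$ faces. All except the large one are
one-sided, as required.

Suppose now that $\chi<q$, so that $s=1$. Take the permutations just constructed for the
same $\chi$ and for genus $\chi$. Then $\rho_\infty$ has two cycles, and there is a
transposition $\tau$ such that $\tau\rho_\infty$ is a single cycle. The sequence
$$\rho_0,\ \rho_1,\ \underbrace{\tau,\dots,\tau}_{2(q-\chi)-1},\ \tau\rho_\infty$$
has product $1$. It defines a connected cover with the same ramification over $0$ and
$1$, and with a single pole. The total ramification has increased by $2(q-\chi)$, so the
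genus is $q$.
\qed

\begin{prop}\label{elliptic}
There is a relatively minimal elliptic surface $S\ra B$ with a section $O$, with
$q(S)=q$ and $\chi(\hol_S)=\chi$, whose singular fibres are one fibre of type $I_m$ and
$s-1$ fibres of type $I_1$.
\end{prop}

{\em Proof.} Write $j^*(0)=3A$ and $j^*(1)=2A'$. The divisor $A'-A$ has degree $2\chi$,
so it is linearly equivalent to $2L$ for some divisor $L$ of degree $\chi$. From
$3A\sim 2A'$ we get $A\sim 4L$ and $A'\sim 6L$.

Choose $g_2\in H^0(B,4L)$ and $g_3\in H^0(B,6L)$ with divisors $A$ and $A'$. After
scaling we have $g_2^3/(27g_3^2)=j/(j-1)$, that is,
$$ j=\frac{g_2^3}{g_2^3-27g_3^2}.$$
Let $S$ be the minimal resolution of the Weierstrass fibration $y^2=4x^3-g_2x-g_3$.
Since $g_2$ and $g_3$ have no common zero, the singular fibres lie over the poles of
$j$, and a pole of order $d$ gives a fibre of type $I_d$. Finally
$\chi(\hol_S)=\deg L=\chi$, and $q(S)=q$ because $\deg L>0$.
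\qed

\bigskip

Number the components $\Theta_0,\dots,\Theta_{m-1}$ of the reducible fibre cyclically,
so that $O$ meets $\Theta_0$. We shall contract a chain which {\em starts} with
$\Theta_0$, rather than the chain disjoint from $O$. This choice provides the faithful
divisor.

Recall that a chain of smooth rational curves with self-intersections $\leq -2$ can be
contracted to a cyclic quotient singularity of a projective surface (\cite{artin};
\cite{bhpv}, III.5). Suppose that a curve meets the chain only once, transversally, at a
smooth point lying on an end component. Then its image generates the local class group,
which is the character group of the local group. So it is faithful at that point.

\bigskip

{\em End of the proof of theorem \ref{main2}.} Blowing up a smooth point raises $h$ by
one and preserves $q$ and $p_g$. By proposition \ref{dictionary} it is therefore enough,
for existence, to find an orbifold with a faithful divisor and with the smallest allowed
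value of $h$.

In case b) take the product of $\PP^1$ with a curve of genus $q$. In case c) take the
product of an elliptic curve with a curve of genus $q-1$.

In cases a) and d) we have $\chi=1-q+p_g\geq 1$. Let $S$ be the surface of proposition
\ref{elliptic}, and let $X'$ be obtained by contracting $\Theta_0,\dots,\Theta_{m-2}$.
It has a single singular point, of type $A_{m-1}$, and the image of $O$ is faithful. By
(\ref{count}),
$$ h^{1,1}(X')=10\chi+2q-(m-1)=2q-2\chi+s=\max(2,\,4q-2p_g-1).$$
This settles case d).

In case a) we have $m=10\chi-1$ and $h^{1,1}(X')=2$. Let $X''$ be obtained from $S$ by
contracting the longer chain
$$ Z:=O\cup\Theta_0\cup\dots\cup\Theta_{m-2},$$
whose self-intersections are $-\chi,-2,\dots,-2$. Its image is a cyclic quotient
singularity if $\chi\geq 2$, and a smooth point if $\chi=1$. We get $h^{1,1}(X'')=1$. A
general fibre $\Phi$ meets $Z$ only in the end component $O$, so its image is faithful.
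This settles existence in case a). It remains to identify the manifolds.

\medskip

{\bf Claim.} For $q=0$ the surface $S\setminus Z$ is simply connected.

{\em Proof of the claim.} Remove from $S$ the section and the whole reducible fibre.
What remains is a Lefschetz fibration over $\CC$ whose general fibre is a once punctured
torus. Its fundamental group is the quotient of the fundamental group of this fibre by
the vanishing cycles. There is at least one vanishing cycle. It is a non separating
simple closed curve, hence part of a basis of this free group of rank two. So the
quotient is cyclic, and therefore $\pi_1(S\setminus Z)$ is cyclic.

The surface $S$ is simply connected, being an elliptic surface over $\PP^1$ with a
section and a singular fibre. We thus have an exact sequence
$$ H_2(S,\ZZ)\longrightarrow H^2(Z,\ZZ)\longrightarrow H_1(S\setminus Z,\ZZ)
\longrightarrow 0,$$
where the first map takes the intersection numbers with the components of $Z$. The
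intersection matrix of $\Phi,O,\Theta_0,\dots,\Theta_{m-3}$ against
$O,\Theta_0,\dots,\Theta_{m-2}$ is triangular, with all diagonal entries equal to $1$.
So the first map is onto, and the claim follows.

\medskip

We now choose $X$ and an ample faithful divisor $D$ as follows.
\begin{itemize}
\item If $h=1$, let $X=X''$ and let $D$ be the image of $\Phi$. It is ample because the
Picard number is one, and $K_X\sim(\chi-2)D$.
\item If $h\geq 2$, let $X$ be the blow up of $X'$ in $h-2$ general points. Let
$D=K_X+2O+2H$, where $H$ is a sufficiently ample Cartier divisor and $O$ also denotes
the image of the section. This divisor is faithful, since $K_X$ is Cartier and the local
group has odd order $m=10\chi-1$.
\end{itemize}
In both cases $X_{reg}$ is simply connected by the claim, and $K_X$ is a multiple of $D$
modulo $2$. Let $\tilde M$ be the universal cover of $M=M(X,D)$. By proposition
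\ref{dictionary} it is compact and has the required Hodge numbers.

The circle bundle $M^\circ\subset M$ over $X_{reg}$ is the complement of at most one
circle. Its second Stiefel--Whitney class is the pull back of $K_X$ modulo $2$. This
vanishes, because $D$ pulls back to zero. A circle has codimension four in $M$, so $M$
and $\tilde M$ are spin. For the same reason,
$$ H_2(\tilde M,\ZZ)=\pi_2(M)=\pi_2(M^\circ)\subset\pi_2(X_{reg})=H_2(X_{reg},\ZZ).$$
Write $X_{reg}=\hat S\setminus\hat Z$, where $\hat S$ is a smooth simply connected
surface and $\hat Z$ is a chain of rational curves, possibly empty. Since
$H^1(\hat Z,\ZZ)=0$, the group $H_2(X_{reg},\ZZ)=H^2(\hat S,\hat Z;\ZZ)$ embeds in
$H^2(\hat S,\ZZ)$, and so it has no torsion.

Thus $\tilde M$ is a closed simply connected spin $5$-manifold whose second homology is
free, of rank $b_2(X)-1=2p_g+h-1$. By Smale's classification (\cite{smale}) it is
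diffeomorphic to the connected sum of $2p_g+h-1$ copies of $S^2\times S^3$.
\qed

\begin{rem}
The restrictions of section $5$ hold for all projective surfaces with quotient
singularities, and our examples have at most one singular point. So every Hodge diamond
of a projective surface with quotient singularities already occurs on a surface with at
most one cyclic quotient singularity.
\end{rem}

\end{document}
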